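\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,latexsym}

\def\N{\mathbb N}
\def\Z{\mathbb Z}
\def\R{\mathbb R}
\def\D{\mathbb D}
\def\T{\mathbb T}
\def\Hardy{{\mathcal H}^2(\D)}

\newtheorem{lem}{LEMMA}
\newtheorem{theo}[lem]{THEOREM}
\newtheorem{remark}[lem]{Remark}

\begin{document}
\title[Multilinear Hankel operators]{An elementary proof that truncations of
multilinear Hankel operators are bounded}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Bonami, Grellier and Kacim on
truncations of multilinear Hankel operators. It uses a geometric series,
Parseval's identity and H\"older's inequality, and it applies to
truncations in every direction.
\end{abstract}
\keywords{Hankel operator, truncation, Hardy spaces, Bergman spaces}
\subjclass{47B35 (30H10, 42A50)}

\maketitle

\section{Statement of the results}

We show by elementary means that a bounded multilinear Hankel operator
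remains bounded when its matrix is cut along a hyperplane. The question
comes from the linear case. Bonami and Bruna \cite{BB} (see also
\cite{GG}) proved that a bounded Hankel matrix $(b_{m+k})$ stays bounded
if one keeps only the entries with $m\ge\beta k+\gamma$. They wrote the
truncation in terms of a bilinear Hilbert transform and applied the
theorem of Lacey and Thiele \cite{LT}.

To describe the multilinear problem, let $\N=\{0,1,\dots\}$ and let
$\sigma$ be normalized Lebesgue measure on the unit circle $\T$. We write
$\|\cdot\|_p$ for the norm of $L^p(\sigma)$, and $\widehat f(k)$ for the
Taylor coefficients of a function $f$ in the Hardy space $\Hardy$. For
$i=(i_0,\dots,i_n)\in\N^{n+1}$, put $|i|=i_0+\dots+i_n$. The $n$-linear
Hankel operator with symbol $b\in\ell^2(\N)$ is given on polynomials by
$$H_b^{(n)}(f_1,\dots,f_n)(z)=\sum_{i\in\N^{n+1}}
b_{|i|}\,\widehat f_1(i_1)\cdots\widehat f_n(i_n)\,z^{i_0}.$$
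For $\beta\in\R^n$ and $\gamma\in\R$, its truncation
$\Pi_{\beta,\gamma}(H_b^{(n)})$ is obtained by restricting the sum to
$$E_{\beta,\gamma}=\{i\in\N^{n+1}:\
i_0\ge\beta_1i_1+\dots+\beta_ni_n+\gamma\}.$$
Boundedness and operator norms are understood from $(\Hardy)^n$ into
$\Hardy$. The letter $C$ always denotes an absolute constant.

Grellier and Kacim \cite{GK} treated the case $\beta=(1,\dots,1)$,
$\gamma=0$. The main theorem of Bonami, Grellier and Kacim \cite{BGK}
covers $\beta=\nu(1,\dots,1)$ and all $\gamma$, with a bound that is
uniform for $\nu$ in compact subsets of $\R\setminus\{-1,0\}$. Other
directions are left there as an open problem. We obtain all of them at
once.

\begin{theo}\label{main}
Let $n\ge2$ and assume that $H_b^{(n)}$ is bounded. Then
$\Pi_{\beta,\gamma}(H_b^{(n)})$ is bounded for every $\beta\in\R^n$ and
$\gamma\in\R$. If $\beta_1\ne-1$, then
\begin{equation}\label{bound}
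\|\Pi_{\beta,\gamma}(H_b^{(n)})\|\le
Cn\left(1+\frac{|\beta_n|}{|1+\beta_1|}\right)^{1/4}\|H_b^{(n)}\|.
\end{equation}
In particular, for $\beta=\nu(1,\dots,1)$ the bound is uniform in $\gamma$
and in $\nu$ outside any neighborhood of $-1$.
\end{theo}

The range $n\ge2$ is also that of the proof in \cite{BGK}, which needs the
Lipschitz exponent $(n-1)/2$ of the symbol to be positive. The case $n=1$
is the linear theorem of \cite{BB} recalled above. We neither use it nor
prove it again.

Theorem \ref{main} comes from an inequality in which no symbol appears.
Call a function $\kappa:\N^n\to\Z$ of the variables $i_0,\dots,i_{n-1}$ a
{\sl threshold of multiplicity $M$} if it takes no value more than $M$
times once $i_0+i_1$ and $i_2,\dots,i_{n-1}$ are fixed. This condition is
symmetric in $i_0$ and $i_1$. The corresponding {\sl truncated product} of
polynomials $f_0,\dots,f_n$ is the polynomial
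\begin{equation}\label{product}
F(z)=\sum_{i:\ i_n\ge\kappa(i_0,\dots,i_{n-1})}
\widehat f_0(i_0)\cdots\widehat f_n(i_n)\,z^{|i|}.
\end{equation}
For any polynomial $F$, we set $F_r(z)=F(rz)$ and
$$\|F\|_{(n)}=\int_0^1\|F_r\|_1\,(1-r^2)^{(n-3)/2}\,dr.$$

\begin{theo}\label{bergman}
Let $n\ge2$ and let $\kappa$ be a threshold of multiplicity $M$. Then the
truncated product \eqref{product} satisfies
$$\|F\|_{(n)}\le CM^{1/4}\,\|f_0\|_2\cdots\|f_n\|_2.$$
\end{theo}

For the full product $f_0\cdots f_n$, such an estimate is a case of an
inequality of Hardy and Littlewood \cite[Theorem 5.11]{D}, which we shall
not need.

Let us compare with the proof in \cite{BGK}. There, factorization and
duality reduce the problem to a bilinear Hilbert transform acting on a
Lipschitz function and a function in a Hardy space. This is estimated by
atomic decomposition and fractional integration. Uniformity requires in
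addition a reduction to rational slopes, a modification of the symbol
depending on $\gamma$, and transference. None of these steps is needed
here, because the hyperplane enters only through the number $M$. On the
other hand, we do not recover the estimates of \cite{BGK} for the bilinear
Hilbert transform itself, or for linear operators between other Hardy
spaces.

Three of our ingredients have earlier sources. Lemma \ref{symbol} is the
classical pairing used by Duren, Romberg and Shields \cite{DRS} to find
the dual of $\mathcal H^p$ for $p<1$. Formula \eqref{representation} is a
variant of the integral representation of truncations in \cite{BB}. The
way Parseval's identity is applied to it is borrowed from the strong
summability theorem of Hardy and Littlewood \cite[Chapter XIII]{Z}.

Section 2 derives Theorem \ref{main} from Theorem \ref{bergman}, and
Section 3 proves the latter. No result from the references is used in
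either proof.

\section{The link between truncations and truncated products}

For $E\subset\N^{n+1}$ and polynomials $f_0,\dots,f_n$, let
$$B_E(f_0,\dots,f_n)=\sum_{i\in E}
b_{|i|}\,\widehat f_0(i_0)\cdots\widehat f_n(i_n),$$
and let $\|B_E\|$ be the supremum of $|B_E(f_0,\dots,f_n)|$ when all
$\|f_l\|_2\le1$. By duality and density, $\|B_E\|$ equals $\|H_b^{(n)}\|$
for $E=\N^{n+1}$, and $\|\Pi_{\beta,\gamma}(H_b^{(n)})\|$ for
$E=E_{\beta,\gamma}$. Put $A=\|H_b^{(n)}\|$. All that we need to know
about the symbol is obtained by testing on Cauchy kernels.

\begin{lem}\label{symbol}
Every polynomial $F$ satisfies
$$\Big|\sum_{m\ge0}b_m\widehat F(m)\Big|\le2nA\,\|F\|_{(n)}.$$
\end{lem}

\begin{proof}
Let $w\in\D$. The function $z\mapsto(1-wz)^{-1}$ has norm
$(1-|w|^2)^{-1/2}$. Take its Taylor polynomials as all $n+1$ arguments of
$B_{\N^{n+1}}$ and let the degree tend to infinity. Since there are
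$\binom{m+n}n$ indices with $|i|=m$, we find that
$$u(w):=\sum_{m\ge0}\binom{m+n}n b_mw^m
\quad\text{satisfies}\quad |u(w)|\le A(1-|w|^2)^{-(n+1)/2}.$$
Now $2n\int_0^1r^{2m+1}(1-r^2)^{n-1}dr=\binom{m+n}n^{-1}$, so that
$$\sum_{m\ge0}b_m\widehat F(m)=2n\int_0^1
\left(\int_\T u(r\overline\eta)F(r\eta)\,d\sigma(\eta)\right)
(1-r^2)^{n-1}r\,dr.$$
It remains to insert the bound for $u$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\kappa$ be a threshold of multiplicity $M$, and let
$E=\{i:i_n\ge\kappa(i_0,\dots,i_{n-1})\}$. Then
$B_E(f_0,\dots,f_n)=\sum_m b_m\widehat F(m)$, with $F$ as in
\eqref{product}. Lemma \ref{symbol} and Theorem \ref{bergman} give
\begin{equation}\label{threshold}
\|B_E\|\le CnM^{1/4}A.
\end{equation}

Assume first that $\beta_1\neq-1$ and $\beta_n\ne0$, and set
$$x=\frac{i_0-\beta_1i_1-\dots-\beta_{n-1}i_{n-1}-\gamma}{\beta_n}.$$
Replacing $(i_0,i_1)$ by $(i_0+1,i_1-1)$ adds $(1+\beta_1)/\beta_n$ to
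$x$. Hence $\lceil x\rceil$ and $\lfloor x\rfloor+1$ are thresholds of
multiplicity $M=1+|\beta_n|/|1+\beta_1|$. If $\beta_n<0$, then
$E_{\beta,\gamma}=\{i_n\ge\lceil x\rceil\}$, and \eqref{threshold} is the
desired bound \eqref{bound}. If $\beta_n>0$, the complement of
$E_{\beta,\gamma}$ is $\{i_n\ge\lfloor x\rfloor+1\}$. Subtracting the
corresponding form from $B_{\N^{n+1}}$, we get \eqref{bound} again.

If $\beta_1\ne-1$ and $\beta_n=0$, fix the polynomials $f_0,\dots,f_n$.
Only finitely many indices occur, so $B_{E_{\beta,\gamma}}(f_0,\dots,f_n)$
is unchanged when $\beta_n$ is replaced by a negative number close enough
to $0$. Thus \eqref{bound} holds in this case too.

Finally, let $\beta_1=-1$. If some $\beta_l$ differs from $-1$, we return
to the previous cases by permuting the arguments. Otherwise the truncation
only deletes the finitely many entries with $|i|<\gamma$, which does not
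affect boundedness.
\end{proof}

\section{Proof of Theorem \ref{bergman}}

We begin with three factors and a single circle.

\begin{lem}\label{circle}
Let $\kappa:\N^2\to\Z$ be a threshold of multiplicity $M$, and let $F$ be
the corresponding truncated product of three polynomials $f,g,h$. Assume
that $f$ has at most $S$ nonzero coefficients and that $g$ is divisible by
$z^N$. Then, for $0<r<1$,
$$\|F_r\|_1\le C(MS)^{1/4}\,r^N(1-r)^{-1/4}\,\|f\|_2\|g\|_2\|h\|_2.$$
\end{lem}

\begin{proof}
Let $j,k,l\in\N$ denote the frequencies of $f,g,h$, and assume that these
three polynomials have norm $1$. Replace $\kappa(j,k)$ by
$\max(\kappa(j,k),-j)$. This does not change $F$, since $l\ge0$, and the
new threshold has multiplicity $M+1\le2M$. We now have
\begin{equation}\label{damping}
r^{j+k+\kappa(j,k)}\le r^k\le r^N\qquad\text{whenever }\widehat g(k)\neq0.
\end{equation}

For $v\in\Z$ and $\eta\in\T$, expanding the geometric series shows that
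$$\sum_{l\ge \max(v,0)}\widehat h(l)(r\eta)^l=
\int_\T h(\eta\overline\omega)\,\frac{(r\omega)^v}{1-r\omega}\,d\sigma(\omega).$$
We take $v=\kappa(j,k)$, multiply by
$\widehat f(j)\widehat g(k)(r\eta)^{j+k}$ and sum. This yields
\begin{equation}\label{representation}
F(r\eta)=\int_\T h(\eta\overline\omega)\,
\frac{G(\omega,\eta)}{1-r\omega}\,d\sigma(\omega),
\end{equation}
where
$$G(\omega,\eta)=\sum_{j,k}\widehat f(j)\,\widehat g(k)\,
r^{j+k+\kappa(j,k)}\,\omega^{\kappa(j,k)}\,\eta^{j+k}.$$
Put $\Phi(\omega)=\|G(\omega,\cdot)\|_2$. By the Cauchy--Schwarz
inequality in $\eta$, followed by H\"older's inequality in $\omega$,
\begin{equation}\label{holder}
\|F_r\|_1\le\int_\T\frac{\Phi(\omega)}{|1-r\omega|}\,d\sigma(\omega)
\le\Big\|\frac1{1-r\omega}\Big\|_{4/3}\|\Phi\|_4
\le C(1-r)^{-1/4}\|\Phi\|_4.
\end{equation}
The last step uses $1-r+|\arg\omega|\le C|1-r\omega|$.

We estimate $\Phi$ in two ways. First, fix $\omega$ and $j$. By
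\eqref{damping} and Parseval's identity in $\eta$, the sum over $k$ in $G$
has $L^2$ norm at most $r^N|\widehat f(j)|$. Therefore
$$\|\Phi\|_\infty\le r^N\sum_j|\widehat f(j)|\le S^{1/2}r^N.$$
Second, each monomial $\omega^v\eta^q$ in $G$ comes from at most $2M$
pairs $(j,k)$. Parseval's identity on $\T^2$, the Cauchy--Schwarz
inequality and \eqref{damping} give
$$\|\Phi\|_2^2\le2M\,r^{2N}\sum_{j,k}|\widehat f(j)\widehat g(k)|^2
=2M\,r^{2N}.$$
Hence $\|\Phi\|_4\le\|\Phi\|_\infty^{1/2}\|\Phi\|_2^{1/2}\le(2MS)^{1/4}r^N$,
and \eqref{holder} proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{bergman}]
We may assume that $\|f_l\|_2=1$ for all $l$. For $s\in\N$, let $P_s$ be
the projection onto the $2^s$ frequencies in $[2^s-1,2^{s+1}-1)$. Then
$F=\sum_{s,t}F^{s,t}$, where $F^{s,t}$ is the truncated product of
$P_sf_0,P_tf_1,f_2,\dots,f_n$. Put $x_s=\|P_sf_0\|_2$ and
$y_t=\|P_tf_1\|_2$, so that $\sum x_s^2=\sum y_t^2=1$.

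Suppose that $s\le t$. For each choice of $i_2,\dots,i_{n-1}$ (there is
none to make when $n=2$), apply Lemma \ref{circle} to $P_sf_0$, $P_tf_1$
and $f_n$, with $S=2^s$ and $N=2^t-1$. Then sum over these $n-2$ indices,
using the triangle inequality and
$\sum_k|\widehat f_l(k)|r^k\le(1-r^2)^{-1/2}$. We obtain
$$\|F^{s,t}_r\|_1\le CM^{1/4}\,2^{s/4}\,r^{2^t-1}(1-r)^{-1/4}
(1-r^2)^{-(n-2)/2}\,x_sy_t.$$
Multiplying by $(1-r^2)^{(n-3)/2}$ and integrating, we get
\begin{align*}
\|F^{s,t}\|_{(n)}
&\le CM^{1/4}\,2^{s/4}x_sy_t\int_0^1r^{2^t-1}(1-r)^{-3/4}\,dr\\
&\le CM^{1/4}\,2^{-|s-t|/4}x_sy_t.
\end{align*}
The final bound also holds for $s>t$, since $f_0$ and $f_1$ play symmetric
roles. By the Cauchy--Schwarz inequality on each diagonal $t-s=d$,
$$\|F\|_{(n)}\le CM^{1/4}\sum_{s,t}2^{-|s-t|/4}x_sy_t
\le CM^{1/4}\sum_{d\in\Z}2^{-|d|/4}.$$
The last series converges. This proves Theorem \ref{bergman}, and with it
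Theorem \ref{main}.
\end{proof}

\end{document}
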